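\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rr}{\mathfrak r}
\newcommand{\sss}{\mathfrak s}
\newcommand{\ddd}{\mathfrak{dd}}
\newcommand{\rrr}{\mathfrak{rr}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\all}{\mathsf{all}}
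\newcommand{\osc}{\mathsf{osc}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\Sym}{\mathrm{Sym}(\omega)}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Density cardinals away from the endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What is the least size $\ddd_{X,\all}$ of a family of permutations that can change the density of every infinite-coinfinite set whose density lies in a given set $X$? Brech, Brendle and Telles showed that it is $\non(\M)$ if $X\sub[0,1]$ contains $0$ or $1$, and Rodrigues has since found the same value for the rearrangement number $\rrr$. We extend the first theorem to arbitrary $X$: only three values occur, and all nonempty $X\sub(0,1)$ give the same one. We then show that this value can differ from every entry of Cicho\'n's diagram, and that the second theorem does not carry over to relative density, by proving the consistency of
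\[ \cov(\N)<\ddd_{(0,1),\all}<\ddd^{\rel}_{(0,1),\all}<\non(\M)=\rrr. \]
We also prove the consistency of $\ddd_{(0,1),[0,1]}<\rr$ and of $\ddd_{\{\osc\},\all}<\cov(\N)$. These results answer four questions of Brech, Brendle and Telles.
\end{abstract}

\maketitle

\section{Introduction}

A permutation of $\omega$ can change the asymptotic density of an infinite-coinfinite set at will, much as it can change the sum of a conditionally convergent series. Counting the permutations required to disturb all such sets, or all such series, gives the density number $\ddd$ of Brech, Brendle and Telles~\cite{BBT} and the rearrangement number $\rrr$ of~\cite{BBBHHL}. Both have been determined. The main theorem of~\cite{BBT} is $\ddd=\non(\M)$, and Rodrigues~\cite{Ro} recently proved $\rrr=\non(\M)$. The first equality, however, is due entirely to the sets of density $0$ and $1$. This paper treats the remaining sets. We first fix the notation.

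For $A\sub B\sub\omega$ with $B$ infinite, put
\[ d_B(A)=\lim_{n\to\infty}\frac{|A\cap n|}{|B\cap n|} \]
if the limit exists, and $d_B(A)=\osc$ otherwise. Write $d(A)=d_\omega(A)$ and $\all=[0,1]\cup\{\osc\}$.

\begin{definition}[\cite{BBT}]
Let $X,Y\sub\all$, where $X\ne\emptyset$ and $Y\sem\{x\}\neq\emptyset$ for each $x\in X$. Then $\ddd_{X,Y}$ is the least size of a set $\Pi\sub\Sym$ with the following property: whenever $A$ is infinite-coinfinite and $d(A)\in X$, some $\pi\in\Pi$ satisfies $d(\pi[A])\in Y\sem\{d(A)\}$. The cardinal $\ddd^{\rel}_{X,Y}$ is defined in the same way from $d_B(A)$ and $d_{\pi[B]}(\pi[A])$, for pairs $A\sub B$ with $A$ and $B\sem A$ infinite.
\end{definition}

Thus $\ddd=\ddd_{[0,1],\all}$. We shall use the following facts, found in \cite[Theorem 16, Proposition 45, and Corollaries 19, 30 and 48]{BBT}.

\begin{theorem}[Brech, Brendle and Telles]\label{known}
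\
\begin{enumerate}
\item If $X\sub[0,1]$ contains $0$ or $1$, then $\ddd_{X,\all}=\non(\M)$.
\item If $\emptyset\ne X\sub(0,1)$, then $\cov(\N)\le\ddd_{X,\all}\le\ddd^{\rel}_{X,\all}\le\non(\M)$ and $\bb\le\ddd^{\rel}_{X,\all}$.
\item Each of $\ddd_{\{\osc\},\all}$, $\ddd_{\{\osc\},\{0,1\}}$, $\ddd_{(0,1),[0,1]}$, $\ddd_{(0,1),\{0,1\}}$ and $\ddd_{(0,1),(0,1)}$ lies between $\max\{\bb,\cov(\M)\}$ and $\rr$.
\end{enumerate}
\end{theorem}

It is also known that $\ddd_{(0,1),\all}<\mathfrak p$ is consistent \cite[Theorem 31]{BBT}. Valderrama \cite[Theorem 2.9 and Corollary 2.10]{Va} showed that $\ddd_{X,\all}=\ddd_{\{1/2\},\all}$ for nonempty $X\sub(0,1)$ of size at most $\aleph_1$, leaving the case $X=(0,1)$ open. Both papers also leave open whether any density number differs from all the classical invariants.

Since Theorem~\ref{known}(1) is an equality, what can be improved is its scope. In Section 2 we extend it to every $X\sub\all$: the cardinal $\ddd_{X,\all}$ depends only on which of $\{0,1\}$, $(0,1)$ and $\{\osc\}$ are met by $X$ (Corollary~\ref{trichotomy}). The obvious candidate for the value on $(0,1)$ is $\cov(\N)$. Section 3 rules it out, using a ccc forcing that adds a set obeying the law of large numbers along all old permutations, and whose iterations add no random reals. In Section 4 we prove our main result (Theorem~\ref{main}): the four cardinals
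\[ \cov(\N)\le\ddd_{(0,1),\all}\le\ddd^{\rel}_{(0,1),\all}\le\ddd=\rrr \]
can take any nondecreasing sequence of uncountable regular values. In Section 5 we show that all five cardinals in Theorem~\ref{known}(3) can be smaller than $\rr$, and that $\ddd_{\{\osc\},\all}$ can be smaller than $\cov(\N)$. Together these results answer Questions 37, 38, 39 and 51 of~\cite{BBT}. Section 6 lists some problems that remain.

Background on cardinal invariants is in~\cite{Bl}, and on iterated forcing in~\cite{BJ}. We identify subsets of $\omega$ with elements of $2^\omega$. Section 2 uses no forcing.

\section{Arbitrary sets of densities: ZFC results}

\begin{theorem}\label{interior}
$\ddd_{X,\all}=\ddd_{\{1/2\},\all}$ for every nonempty $X\sub(0,1)$.
\end{theorem}

\begin{corollary}\label{trichotomy}
Let $\emptyset\neq X\sub\all$. Then $\ddd_{X,\all}$ is the largest of those cardinals in the following list whose condition is satisfied:
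\[ \begin{array}{ll}
\non(\M) & \text{if } X\cap\{0,1\}\ne\emptyset,\\
\ddd_{\{1/2\},\all} & \text{if } X\cap(0,1)\ne\emptyset,\\
\ddd_{\{\osc\},\all} & \text{if } \osc\in X.
\end{array} \]
\end{corollary}

This proves \cite[Conjecture 41]{BBT} for $Y=\all$ and sets $X,X'$ that both meet $(0,1)$. The latter proviso is needed, as we shall see after Theorem~\ref{random}.

\begin{proof}[Proof of Corollary~\ref{trichotomy}]
The cardinals involved are infinite, so taking unions of witnesses gives $\ddd_{X\cup X',\all}=\max\{\ddd_{X,\all},\ddd_{X',\all}\}$. Now apply Theorems~\ref{known}(1) and~\ref{interior}.
\end{proof}

We shall repeatedly replace injections by permutations, a device taken from Astor's work on intrinsic density~\cite{As}.

\begin{lemma}\label{injection}
For every injection $\iota:\omega\to\omega$ there is $\sigma_\iota\in\Sym$ such that $d(\sigma_\iota[A])=d(\iota^{-1}[A])$ for all $A\sub\omega$.
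\end{lemma}

\begin{proof}
Put $\sigma_\iota(\iota(n))=n$ when $n$ is not a square, and map the infinitely many remaining numbers bijectively onto the squares. Then $\sigma_\iota[A]$ and $\iota^{-1}[A]$ agree outside the squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interior}]
We split sets repeatedly, as in \cite{FKL} and \cite[Theorem 2.9]{Va}. Here we have no control over the proportions, so we split $\omega_1$ times and then select a subsequence.

Fix $r\in(0,1)$. By monotonicity in $X$, it suffices to show $\ddd_{(0,1),\all}\le\ddd_{\{r\},\all}$. Let $\Pi\sub\Sym$ have size less than $\ddd_{(0,1),\all}$. This cardinal is uncountable, so we may assume that $\Pi$ is infinite and contains the identity. Call $B$ \emph{stable} if $d(B)\in(0,1]$ and $d(\pi[B])=d(B)$ for all $\pi\in\Pi$. We must find a stable set of density $r$.

Let $\mathcal B$ be a countable family of stable sets. For $B\in\mathcal B$ and $\pi\in\Pi$, let $\iota_{B,\pi}$ be the enumeration of $B$ for which $\pi\circ\iota_{B,\pi}$ is increasing. There are at most $|\Pi|$ such injections. By Lemma~\ref{injection}, there is therefore a set $A$ with $a=d(A)\in(0,1)$ and $d(\iota_{B,\pi}^{-1}[A])=a$ for all $B$ and $\pi$. This says that $d_{\pi[B]}(\pi[A\cap B])=a$. Hence, for each $B\in\mathcal B$, the sets $B\cap A$ and $B\sem A$ are stable, with densities $a\,d(B)$ and $(1-a)d(B)$.

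Choose such sets $A_\alpha$ by recursion on $\alpha<\omega_1$, where at stage $\alpha$ the family $\mathcal B$ consists of $\omega$ and the pieces of all partitions generated by finitely many earlier $A_\beta$. There are $\delta>0$ and $\alpha_0<\alpha_1<\cdots$ with $d(A_{\alpha_i})\in[\delta,1-\delta]$ for all $i$. The partition $P_n$ generated by the $A_{\alpha_i}$, $i<n$, consists of stable sets of density at most $(1-\delta)^n$.

We now choose a union $B_n$ of pieces of $P_n$ and a further piece $D_n$ such that $d(B_n)\le r\le d(B_n\cup D_n)$. Start with $B_0=\emptyset$ and $D_0=\omega$. Let $D',D''$ be the two pieces of $P_{n+1}$ inside $D_n$. Put $(B_{n+1},D_{n+1})=(B_n,D')$ if $d(B_n\cup D')\ge r$, and $(B_{n+1},D_{n+1})=(B_n\cup D',D'')$ otherwise. The set $B=\bigcup_nB_n$ satisfies $B_n\sub B\sub B_n\cup D_n$ for every $n$. So for $\pi\in\Pi$, the upper and lower densities of $\pi[B]$ are within $(1-\delta)^n$ of $r$, for every $n$. Thus $B$ is stable and has density $r$.
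\end{proof}

\section{The density number and the covering of the null ideal}

Let $\ddd^\perp_{\{1/2\},\all}$ be the least size of a family of sets of density $1/2$ such that each permutation preserves the density of some member.

\begin{theorem}\label{covnull}
Each of $\cov(\N)<\ddd_{\{1/2\},\all}$ and $\ddd^\perp_{\{1/2\},\all}<\non(\N)$ is consistent. In fact, $\ddd_{\{1/2\},\all}=\aleph_2$ is consistent with $2^\omega$ being a union of $\aleph_1$ sets of Hausdorff dimension $0$.
\end{theorem}

This answers \cite[Question 38]{BBT}. It also applies to the cardinals $\rr_{1/2}$ and $\sss_{1/2}$ of~\cite{BHKLS}, which are defined like $\rr$ and $\sss$ with ``$A$ splits $B$'' replaced by $d_B(A\cap B)=1/2$.

\begin{corollary}
Each of $\cov(\N)<\rr_{1/2}$ and $\sss_{1/2}<\non(\N)$ is consistent.
\end{corollary}

\begin{proof}
We have $\ddd_{\{1/2\},\all}\le\rr_{1/2}$ and $\sss_{1/2}\le\ddd^\perp_{\{1/2\},\all}$ by \cite[Corollary 2.3]{Va}, or by Lemma~\ref{injection}.
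\end{proof}

We first recall the preservation theory of Judah and Shelah~\cite{JS} and Brendle~\cite{Br}, in the form given in \cite[Sections 1 and 2]{CM}. A \emph{Polish relational system} is a triple $\R=(R_-,R_+,\sqsubset)$ such that
\begin{itemize}
\item $R_-$ is a perfect Polish space, and $R_+$ is a nonempty analytic subset of a Polish space $Z$;
\item $\sqsubset$ is an increasing union of closed relations ${\sqsubset_m}\sub R_-\times Z$, and $\{x:x\sqsubset_m y\}$ is nowhere dense for all $m$ and all $y\in R_+$.
\end{itemize}
In our examples, $\sqsubset$ says that something holds from some point on, and $\sqsubset_m$ says that it holds from $m$ on. Let $\bb(\R)$ be the least size of a subset of $R_-$ with no $\sqsubset$-bound in $R_+$. Let $\dd(\R)$ be the least size of a subset of $R_+$ containing a bound for each element of $R_-$.

Let $\theta$ be an uncountable regular cardinal. A forcing is \emph{$\theta$-good for $\R$} if for each name $\dot y$ for an element of $R_+$ there is a nonempty $\HH\sub R_+$ of size less than $\theta$ such that, for all $x\in R_-$ in the ground model,
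\[ (\forall z\in\HH\ \ x\not\sqsubset z)\ \Longrightarrow\ {}\Vdash x\not\sqsubset\dot y. \]
\emph{Good} means $\aleph_1$-good, which implies $\theta$-good. We quote two standard facts. Every forcing of size less than $\theta$ is $\theta$-good, and every finite support iteration of ccc $\theta$-good forcings is $\theta$-good. They have the following well-known consequence.

\begin{lemma}\label{preserve}
Let $\lambda\ge\theta$ be regular. Add $\lambda$ Cohen reals, and then force with a finite support iteration of ccc forcings that are $\theta$-good for $\R$. Then $\bb(\R)\le\theta$ and $\dd(\R)\ge\lambda$ in the final model.
\end{lemma}

\begin{proof}
View the Cohen reals as points $c_\alpha\in R_-$. In the Cohen extension, choose $\HH$ for a given name $\dot y$. Each $z\in\HH$ bounds only a meager set, hence only countably many $c_\alpha$. So each $y\in R_+$ of the final model bounds fewer than $\theta$ of the $c_\alpha$. Both inequalities follow.
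\end{proof}

The first system is of the kind used by Osuga and Kamo~\cite{OK}. Inside the space $\prod_n\mathcal P(\{0,1\}^n)$, let $R_-$ consist of the $\varphi$ with $|\varphi(n)|\le2^{\sqrt n}$ for all $n$. Let $R_+$ consist of the $\psi$ for which there is $e\in\omega$ with $|\psi(n)|\le(n+2)^e$ for all $n$. Put
\[ \varphi\sqsubset\psi\iff\psi(n)\not\sub\varphi(n)\text{ for almost all }n. \]
Since $(n+2)^e\le2^{\sqrt n}$ for large $n$, this is a Polish relational system, which we call $\R_0$. The set $N_\varphi=\{x\in2^\omega:\exists^\infty n\ \ x\re n\in\varphi(n)\}$ has Hausdorff dimension $0$, and so is null, because $\sum_n2^{\sqrt n-sn}<\infty$ for all $s>0$. Moreover, $x\notin N_\varphi$ if and only if $\varphi\sqsubset(\{x\re n\}:n\in\omega)$. Hence $\bb(\R_0)$ sets of the form $N_\varphi$ cover $2^\omega$, and
\begin{equation}\label{R0}
\cov(\N)\le\bb(\R_0),\qquad\dd(\R_0)\le\non(\N).
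\end{equation}

\begin{definition}
A subset $Q$ of a forcing $\PP$ is \emph{narrow} if the following holds for all sufficiently large $n$. Whenever $|W|\le2^n$ and $\dot w$ is a $\PP$-name for an element of $W$, there is $C\sub W$ with $|C|\le n^{10}$ such that no $q\in Q$ forces $\dot w\notin C$. We call $\PP$ \emph{$\sigma$-narrow} if it is a countable union of narrow sets.
\end{definition}

A centered set is narrow, with $|C|=1$. Otherwise finitely many of its members would together exclude every value of $\dot w$.

\begin{lemma}\label{narrowgood}
Every $\sigma$-narrow forcing is good for $\R_0$.
\end{lemma}

\begin{proof}
Let $\PP=\bigcup_iQ_i$ with each $Q_i$ narrow, and let $\dot\psi$ name an element of $R_+$. Let $\dot\psi_e(n)$ name $\dot\psi(n)$ if this set has size at most $(n+2)^e$, and $\emptyset$ otherwise. The number of possible values of $\dot\psi_e(n)$ is at most $(2^n+1)^{(n+2)^e}\le2^{(n+2)^{e+1}}$. So, for each $i,e$ and all large $n$, there is a set $C$ of at most $(n+2)^{10(e+1)}$ such values for which no $q\in Q_i$ forces $\dot\psi_e(n)\notin C$. Put $\psi_{i,e}(n)=\bigcup C$ for these $n$, and $\psi_{i,e}(n)=\emptyset$ for the others. Then $|\psi_{i,e}(n)|\le(n+2)^{11e+10}$, so $\psi_{i,e}\in R_+$.

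Suppose that $\varphi\not\sqsubset\psi_{i,e}$ for all $i,e$, but some $q$ forces $\varphi\sqsubset_m\dot\psi$. Extending $q$, we may assume that it forces $\dot\psi=\dot\psi_e$ for some $e$. Say $q\in Q_i$. Choose a large $n\ge m$ with $\psi_{i,e}(n)\sub\varphi(n)$. Some extension of $q$ forces $\dot\psi(n)\sub\psi_{i,e}(n)\sub\varphi(n)$, a contradiction.
\end{proof}

We now define the forcing. We use Hoeffding's inequality~\cite{Ho}: the average of $N$ independent random variables with values in $[-1,1]$ differs from its expectation by at least $t$ with probability at most $2\exp(-Nt^2/2)$.

Let $\mu$ be the usual product measure on $2^\omega$, and let $\chi_a(x)=2x(a)-1$ for $a\in\omega$. For $\pi\in\Sym$ and $j\ge1$ put
\[ S^\pi_j=\sum_{\pi(a)<j^4}\chi_a,\qquad E^\pi_j=\{x\in2^\omega:|S^\pi_j(x)|>j^3\}. \]
The set $E^\pi_j$ is clopen, and Hoeffding's inequality gives
\begin{equation}\label{tail}
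\mu(E^\pi_j)\le2\exp(-j^2/2).
\end{equation}
For $\Pi\sub\Sym$, let $\QQ_\Pi$ consist of the sets of positive measure that have the form
\[ K(O,F,\ell)=O\sem\bigcup\{E^\pi_j:\pi\in F,\ j\ge\ell\}, \]
with $O$ clopen, $F\sub\Pi$ finite and $\ell\ge1$. The order is inclusion.

We may increase $\ell$ without changing the condition, by removing finitely many of the $E^\pi_j$ from $O$. It follows that a finite intersection of conditions is a condition whenever it has positive measure. In particular, $\QQ_\Pi$ is ccc. Its size is at most $|\Pi|+\aleph_0$.

A generic filter determines a real $x$ lying in every clopen set that includes one of its members. Given a condition $K$ and $\pi\in\Pi$, the set $K\sem\bigcup_{j\ge\ell}E^\pi_j$ is a condition for large $\ell$, by~\eqref{tail}. So $x\notin E^\pi_j$ for almost all $j$. As $(j+1)^4/j^4\to1$, we obtain
\begin{equation}\label{generic}
d(\pi[x])=1/2\quad\text{for all }\pi\in\Pi.
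\end{equation}

The next lemma is the heart of the proof. It was suggested by the fact from computability theory that stochastic sequences can be highly compressible; see~\cite{Me}.

\begin{lemma}\label{key}
$\QQ_\Pi$ is $\sigma$-narrow.
\end{lemma}

\begin{proof}
Consider the countably many triples $(O,k,\ell)$ with $O$ clopen, $k,\ell\ge1$, and
\begin{equation}\label{type}
4k\sum_{j\ge\ell}j^{-2}<\mu(O).
\end{equation}
To such a triple associate the set $Q$ of all conditions $K(O,F,\ell)$ with $|F|\le k$. Every condition $K$ lies in one of these sets, since increasing $\ell$ leaves $F$ unchanged and keeps $\mu(O)\ge\mu(K)>0$. We show that $Q$ is narrow.

Let $n\ge4$ be large; how large will depend only on $O$. Let $|W|\le2^n$, and let $\dot w$ name an element of $W$. Suppose that for each $C\sub W$ of size at most $N=n^{10}$ there is $q_C\in Q$ forcing $\dot w\notin C$.

\smallskip\noindent\emph{Step 1. Replacing the name by a function.}
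The sets $q_C$ generate a finite algebra. Let $D$ be an atom of positive measure. The intersection of those $q_C$ that include $D$ is a condition (it is $2^\omega$ if there are none). Some extension of it forces $\dot w=w_D$ for some $w_D\in W$, and then $w_D\notin C$ whenever $D\sub q_C$. Let $f:2^\omega\to W$ take the value $w_D$ on each such $D$, and be constant on the null atoms. Then
\begin{equation}\label{avoid}
\mu(q_C\cap f^{-1}[C])=0\quad\text{for all }C\sub W\text{ with }|C|\le N.
\end{equation}

\smallskip\noindent\emph{Step 2. A measure carried by few fibers of $f$.}
Put $p_w=\mu(f^{-1}\{w\})$. If $p_w>0$, let $\mu_w$ be $\mu$ conditioned on $f^{-1}\{w\}$. Call $w$ \emph{heavy} if $p_w\ge4^{-n}$. The functions $\chi_a\chi_b$, $a<b$, are orthonormal in $L^2(\mu)$, and the density of $\mu_w$ with respect to $\mu$ has squared norm $1/p_w$. So for heavy $w$, Bessel's inequality gives
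\[ \sum_{a<b}\Big(\int\chi_a\chi_b\,d\mu_w\Big)^2\le4^n. \]
Let $J$ be the set of pairs $a<b$ such that $|\int\chi_a\chi_b\,d\mu_w|>n^{-4}$ for some heavy $w$. Then $|J|\le2^n\cdot n^84^n=n^88^n$.

Draw $w_1,\dots,w_N$ independently with distribution $(p_w:w\in W)$, and put $\nu=\frac1N\sum_i\mu_{w_i}$. For a bounded Borel function $g$, the expectation of $\int g\,d\mu_{w_i}$ is $\int g\,d\mu$. Consider the requirements
\begin{enumerate}
\item[(a)] every $w_i$ is heavy;
\item[(b)] $\nu(O)\ge\mu(O)/2$;
\item[(c)] $|\int\chi_a\chi_b\,d\nu|\le n^{-4}$ for all pairs in $J$.
\end{enumerate}
By the union bound and Hoeffding's inequality, they fail with probability at most
\[ n^{10}2^{-n},\qquad2\exp(-n^{10}\mu(O)^2/8),\qquad2n^88^n\exp(-n^2/2), \]
respectively. For large $n$ the sum of these numbers is less than $1$. Fix an outcome satisfying (a), (b) and (c). By (a) we have $\nu\le4^n\mu$. By (a) and the definition of $J$, the inequality in (c) holds for \emph{all} pairs $a<b$.

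\smallskip\noindent\emph{Step 3. Every member of $Q$ has positive $\nu$-measure.}
We claim that $\nu(E^\pi_j)\le2j^{-2}$ for all $\pi$ and $j$. If $j\le n$, then
\[ \int(S^\pi_j)^2\,d\nu\le j^4+j^8n^{-4}\le2j^4, \]
and Markov's inequality gives the claim. If $j>n$, then $j\ge5$, and \eqref{tail} gives $\nu(E^\pi_j)\le2\cdot4^j\exp(-j^2/2)\le2j^{-2}$. By the claim, (b) and~\eqref{type}, every $q\in Q$ satisfies
\[ \nu(q)\ge\frac{\mu(O)}2-2k\sum_{j\ge\ell}j^{-2}>0. \]

Now take $C=\{w_1,\dots,w_N\}$. The measure $\nu$ is carried by $f^{-1}[C]$ and $\nu\le4^n\mu$, so \eqref{avoid} gives $\nu(q_C)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{covnull}]
Over a model of GCH, add $\aleph_2$ Cohen reals and then iterate $\QQ_{\Sym}$ with finite support. By Lemmas~\ref{preserve}, \ref{narrowgood} and~\ref{key}, we get $\bb(\R_0)\le\aleph_1$ and $\dd(\R_0)\ge\aleph_2$. So $\aleph_1$ sets of dimension $0$ cover $2^\omega$, and $\non(\N)\ge\aleph_2$ by~\eqref{R0}.

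If the iteration has length $\omega_2$, any $\aleph_1$ permutations lie in an intermediate model. By~\eqref{generic}, the next generic real has density $1/2$ and keeps it under all of them. Hence $\ddd_{\{1/2\},\all}=\aleph_2=\cc$. If the length is $\omega_1$, the generic reals witness $\ddd^\perp_{\{1/2\},\all}\le\aleph_1$.
\end{proof}

\section{The relative density number and the uniformity of the meager ideal}

Relative density was proposed in~\cite{BBT} as the closer analogue of conditional convergence, and \cite[Question 51]{BBT} asks whether $\ddd^{\rel}_{(0,1),\all}=\rrr$. We separate these two cardinals, simultaneously with those of the previous section.

\begin{theorem}\label{main}
Assume GCH, and let $\kappa_0\le\kappa_1\le\kappa_2\le\lambda$ be uncountable regular cardinals. There is a ccc extension in which, for all nonempty $X\sub(0,1)$,
\[ \cov(\N)=\kappa_0,\qquad\ddd_{X,\all}=\kappa_1,\qquad\ddd^{\rel}_{X,\all}=\bb=\kappa_2, \]
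and $\ddd=\rrr=\non(\M)=\cov(\M)=\cc=\lambda$.
\end{theorem}

\begin{corollary}
It is consistent that $\ddd^{\rel}_{(0,1),\all}<\rrr$, while $\ddd_{(0,1),\all}$ differs from all ten entries of Cicho\'n's diagram and from $\aleph_1$, $\rr$ and $\cc$.
\end{corollary}

\begin{proof}
Take $\kappa_0<\kappa_1<\kappa_2<\lambda$. Then $\aleph_1$, $\add(\N)$ and $\cov(\N)$ are at most $\kappa_0$. The other entries, as well as $\rr$ and $\cc$, are at least $\add(\M)=\min\{\bb,\cov(\M)\}=\kappa_2$.
\end{proof}

We need two more relational systems. The first restates the argument of \cite[Theorem 31]{BBT}. Fix a partition of $\omega$ into consecutive nonempty intervals $I_n$ with $|I_n|\ge n\min I_n$. Let $\R_1=(2^\omega,2^\omega,\sqsubset)$, where $x\sqsubset y$ if $x\cap I_n\ne y\cap I_n$ for almost all $n$.

\begin{lemma}\label{R1}
$\ddd_{(0,1),\all}\le\bb(\R_1)$, and $\sigma$-centered forcings are good for $\R_1$.
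\end{lemma}

\begin{proof}
Let $\pi_x$ map each $I_n$ onto itself, and $x\cap I_n$ onto an initial segment of $I_n$. If $d(A)\in(0,1)$, then $|A\cap I_n|/\min I_n\to\infty$. So $x\not\sqsubset A$ implies that $\pi_x[A]$ has upper density $1$. This gives the inequality.

Given a name $\dot y$ and a centered set $Q$, choose $y_Q$ so that, for each $n$, no $q\in Q$ forces $\dot y\cap I_n\ne y_Q\cap I_n$. If $x\not\sqsubset y_Q$, then no $q\in Q$ forces $x\sqsubset_m\dot y$, for any $m$. This gives goodness.
\end{proof}

In the relative case the set $B$ may be arbitrarily sparse, so no fixed partition will do. We use instead that a random ordering of a long interval begins with many elements of $A$, among those of $B$, with a probability that does not depend on how sparse $B$ is.

For $n\ge1$ let $L_n$ be the set of linear orders of $n$, and let $L$ be the disjoint union of the $L_n$. For $U\sub L$ put $\|U\|_n=|U\cap L_n|/n!$. Define $\R_2=(R_-,R_+,\sqsubset)$ as follows.
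\begin{itemize}
\item $R_-$ consists of the sequences $\bar t=(t_i:i\in\omega)$ with $t_i\in L_{n_i}$ for some $n_0<n_1<\cdots$.
\item $R_+$ consists of the sequences $\bar U=(U_k:k\ge1)$ of subsets of $L$ with $\liminf_n\|U_k\|_n\ge2^{-k^3}$ for all $k$.
\item $\bar t\sqsubset\bar U$ if $t_{i+1}\notin U_{n_i}$ for almost all $i$.
\end{itemize}
Here $R_-$ is a perfect subset of $L^\omega$, $R_+$ is Borel, and each $U_k$ meets almost every $L_n$. So $\R_2$ is a Polish relational system.

\begin{lemma}\label{R2}
$\ddd^{\rel}_{(0,1),\all}\le\bb(\R_2)$.
\end{lemma}

\begin{proof}
Let $\pi_{\bar t}$ be the identity below $n_0$, and let it map each $[n_i,n_{i+1})$ onto itself so as to turn the order $t_{i+1}$ into the natural order.

Let $A\sub B$ with $d_B(A)=r\in(0,1)$. If $2^{-k}>r$, put $U_k=L$. Otherwise put $t\in L_n$ into $U_k$ if $B\cap[k,n)$ has at least $k^2$ elements and the first $k^2$ of them, in the order $t$, belong to $A$. In the latter case, as $n\to\infty$,
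\[ \|U_k\|_n=\binom{|A\cap[k,n)|}{k^2}\Big/\binom{|B\cap[k,n)|}{k^2}\longrightarrow r^{k^2}\ge2^{-k^3}. \]
So $\bar U\in R_+$. Suppose $\bar t\not\sqsubset\bar U$. Then for infinitely many $k$ of the form $n_i$, the set $\pi_{\bar t}[B]$ begins with at most $k$ elements followed by $k^2$ elements of $\pi_{\bar t}[A]$. Hence the upper relative density of $\pi_{\bar t}[A]$ in $\pi_{\bar t}[B]$ is $1$. Thus an unbounded family for $\R_2$ yields a witness for $\ddd^{\rel}_{(0,1),\all}$.
\end{proof}

To increase $\non(\M)$ we use eventually different forcing with slaloms of polynomial width. A condition in $\EE$ is a pair $(s,\varphi)$, where $s\in\omega^{<\omega}$, $\varphi:\omega\to[\omega]^{<\omega}$, and there is $e\in\omega$ with $|\varphi(i)|\le(i+2)^e$ for all $i$. We put $(s',\varphi')\le(s,\varphi)$ if $s\sub s'$, $\varphi(i)\sub\varphi'(i)$ for all $i$, and $s'(i)\notin\varphi(i)$ for $|s|\le i<|s'|$. This forcing is $\sigma$-centered. It adds an eventually different real, and so makes the ground model reals meager. The averaging in the next proof is in the spirit of Shelah's limits along finitely additive measures~\cite{Sh}.

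\begin{lemma}\label{Egood}
$\EE$ is good for $\R_2$.
\end{lemma}

\begin{proof}
Fix $s$ and $e$, and let $Q$ be the set of conditions $(s,\varphi)$ with $|\varphi(i)|\le(i+2)^e$ for all $i$. For a name $\dot U$ for a subset of $L$, put
\[ U^Q=\{t\in L:\text{no }q\in Q\text{ forces }t\notin\dot U\}. \]
We claim that $\Vdash\liminf_n\|\dot U\|_n\ge c$ implies $\liminf_n\|U^Q\|_n\ge c$.

Otherwise there are $\eps>0$ and an infinite set $M$ with $\|U^Q\|_n<c-2\eps$ for $n\in M$. For $t\in L\sem U^Q$ choose $(s,\varphi_t)\in Q$ forcing $t\notin\dot U$, and put
\[ a_n(i,j)=\big\|\{t\in L\sem U^Q:j\in\varphi_t(i)\}\big\|_n. \]
Then $\sum_ja_n(i,j)\le(i+2)^e$. Shrinking $M$, we may assume that for all $i,j$ the numbers $a_n(i,j)$ converge along $M$, say to $a(i,j)$. By Fatou's lemma, $\sum_ja(i,j)\le(i+2)^e$. Hence
\[ \varphi(i)=\{j:a(i,j)>\eps(i+2)^{-2}\} \]
has size at most $(i+2)^{e+2}/\eps$, and $(s,\varphi)$ is a condition.

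Choose $n^*$ and $(s',\varphi')\le(s,\varphi)$ forcing $\|\dot U\|_n>c-\eps$ for all $n\ge n^*$. We have
\[ \sum_{|s|\le i<|s'|}a(i,s'(i))\le\eps\sum_{i\in\omega}(i+2)^{-2}<\eps. \]
So there is $n\ge n^*$ in $M$ with $\sum_{|s|\le i<|s'|}a_n(i,s'(i))<\eps$. Then all but fewer than $\eps\, n!$ of the $t\in L_n\sem U^Q$ satisfy $s'(i)\notin\varphi_t(i)$ for all $i$ with $|s|\le i<|s'|$. Let $\varphi''$ be the pointwise union of $\varphi'$ and the $\varphi_t$ for these finitely many $t$. Then $(s',\varphi'')$ extends $(s',\varphi')$ and each of these conditions $(s,\varphi_t)$. It therefore forces $\|\dot U\|_n\le\|U^Q\|_n+\eps<c-\eps$. This contradiction proves the claim.

Now let $(\dot U_k:k\ge1)$ name an element of $R_+$. By the claim, each of the countably many sets $Q$ gives an element $(U_k^Q:k\ge1)$ of $R_+$. Suppose that none of them bounds $\bar t$. Given $q\in Q$ and $m$, there is $i\ge m$ with $t_{i+1}\in U^Q_{n_i}$, so some extension of $q$ forces $t_{i+1}\in\dot U_{n_i}$. As the sets $Q$ cover $\EE$, it is forced that $\bar t\not\sqsubset(\dot U_k:k\ge1)$.
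\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Add $\lambda$ Cohen reals. Then perform a finite support iteration of length $\lambda$ with four kinds of ccc iterands:
\begin{enumerate}
\item[(0)] random forcing restricted to a model of size less than $\kappa_0$;
\item[(1)] $\QQ_\Pi$, where $|\Pi|<\kappa_1$ and $\Pi$ contains the identity;
\item[(2)] Hechler forcing restricted to a model of size less than $\kappa_2$;
\item[(3)] the full forcing $\EE$.
\end{enumerate}
Since $\lambda^{<\lambda}=\lambda$, the usual bookkeeping arranges that (3) is used cofinally often, and that (0), (1) and (2) deal, respectively, with every family of fewer than $\kappa_0$ Borel null sets, fewer than $\kappa_1$ permutations, and fewer than $\kappa_2$ functions of the final model. In that model $\non(\M)=\cov(\M)=\cc=\lambda$. So $\ddd=\lambda$ by Theorem~\ref{known}(1), and $\rrr=\lambda$ by~\cite{Ro}. By \eqref{generic} and Theorems~\ref{known}(2) and~\ref{interior}, we also have, for nonempty $X\sub(0,1)$,
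\[ \cov(\N)\ge\kappa_0,\qquad\ddd_{X,\all}\ge\kappa_1,\qquad\ddd^{\rel}_{X,\all}\ge\bb\ge\kappa_2. \]

For the reverse inequalities, we check that every iterand is $\kappa_i$-good for $\R_i$, for each $i\le2$. Iterands of kind $(j)$ with $j\le i$ have size less than $\kappa_i$. For $i=0$, the remaining iterands are $\sigma$-narrow, by Lemma~\ref{key} or because they are $\sigma$-centered, and Lemma~\ref{narrowgood} applies. For $i=1$, they are $\sigma$-centered and Lemma~\ref{R1} applies. For $i=2$, only $\EE$ remains and Lemma~\ref{Egood} applies. Thus $\bb(\R_i)\le\kappa_i$ by Lemma~\ref{preserve}. Now \eqref{R0} and Lemmas~\ref{R1} and~\ref{R2} finish the proof.
\end{proof}

\section{The density numbers and the reaping number}

We turn to the cardinals of Theorem~\ref{known}(3), for which the permuted set must have a density. They include the third value in Corollary~\ref{trichotomy}.

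\begin{theorem}\label{reaping}
Assume GCH, and let $\lambda>\aleph_1$ be regular. There is a ccc extension in which
\[ \ddd_{(0,1)\cup\{\osc\},\{0,1\}}=\ddd_{(0,1),(0,1)}=\non(\M)=\aleph_1\quad\text{and}\quad\rr=\cc=\lambda. \]
\end{theorem}

\begin{corollary}\label{reapingcor}
It is consistent that $\ddd_{\all,\all}$ and all five cardinals of Theorem~\ref{known}(3) are smaller than $\rr$.
\end{corollary}

The case of $\ddd_{(0,1),[0,1]}$ answers \cite[Question 39]{BBT}.

\begin{proof}[Proof of Corollary~\ref{reapingcor}]
Use Theorem~\ref{reaping}, monotonicity in $X$ and $Y$, and Corollary~\ref{trichotomy}.
\end{proof}

The idea is to diagonalize an ultrafilter up to a summable set of errors. The errors are too rare to affect density, but they prevent the forcing from adding an unsplit real.

Let $\U$ be a nonprincipal ultrafilter on $\omega$, and let $T$ be the tree of finite strictly increasing sequences of natural numbers. A condition in $\LL_{\U}$ is a tuple $p=(s,\eps,H,h)$, where $s\in T$ is the \emph{stem}, $\eps$ is a positive rational, $H:T\to\U$ and $h:T\to\omega$. Call $t\in T$ \emph{$p$-admissible} if $t\supseteq s$ and $t(i)\ge h(t\re i)$ for $|s|\le i<|t|$. For $t\supseteq s$ define the \emph{cost}
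\[ c_p(t)=\sum\Big\{\frac1{i+1}:|s|\le i<|t|,\ t(i)\notin H(t\re i)\Big\}. \]
We put $(t,\eps',H',h')\le p$ if
\begin{itemize}
\item $t$ is $p$-admissible and $c_p(t)+\eps'\le\eps$, and
\item $H'(u)\sub H(u)$ and $h'(u)\ge h(u)$ for all $u\in T$.
\end{itemize}
This relation is transitive, because $c_p(t')\le c_p(t)+c_q(t')$ whenever $q\le p$ has stem $t$ and $t'\supseteq t$. Finitely many conditions with the same stem have a common extension, so $\LL_{\U}$ is $\sigma$-centered.

Stems can be lengthened at no cost, so the generic stems form an increasing function $g:\omega\to\omega$. For $A\in\U$, densely many conditions satisfy $H(u)\sub A$ and $h(u)\ge2^{|u|}$ for all $u$. Hence the range of $g$ has density $0$, and $\sum\{1/(i+1):g(i)\notin A\}<\infty$ for each $A\in\U$. A set with finite sum of reciprocals has density $0$. Therefore
\begin{equation}\label{zeroone}
d(g^{-1}[A])\in\{0,1\}\quad\text{for all }A\sub\omega\text{ in the ground model.}
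\end{equation}

The next lemma adapts the rank analysis of Hechler forcing due to Baumgartner and Dordal~\cite{BD}. The new point is that half of the budget $\eps$ is kept back to pay for one additional error.

\begin{lemma}\label{hitting}
Let $\dot y$ be an $\LL_{\U}$-name for an infinite subset of $\omega$. There is a countable $\HH\sub[\omega]^\omega$ such that every ground model set having infinite intersection with all members of $\HH$ is forced to have infinite intersection with $\dot y$.
\end{lemma}

\begin{proof}
Let $\dot y_k$ name $\min(\dot y\sem k)$. A \emph{state} is a pair $(t,\gamma)$ with $t\in T$ and $\gamma$ a positive rational. It \emph{favors $m$ at $k$} if no condition of the form $(t,\gamma,H,h)$ forces $\dot y_k\ne m$. This implies $m\ge k$. Let $W_k$ be the set of states that favor some value at $k$. Conditions with the same stem are compatible, so
\begin{equation}\label{decide}
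\text{if a condition with stem $t$ decides $\dot y_k$, then all states $(t,\gamma)$ are in $W_k$.}
\end{equation}
Call a state $(t,\gamma)\notin W_k$ \emph{$k$-critical} if one of the following holds:
\begin{enumerate}
\item[(i)] for $\gamma'=\gamma$, the set $N=\{n:(t^\frown n,\gamma')\in W_k\}$ is in $\U$;
\item[(ii)] for $\gamma'=\gamma-1/(|t|+1)$, the set $N=\{n:(t^\frown n,\gamma')\in W_k\}$ is infinite.
\end{enumerate}
The set in (ii) is empty if $\gamma'\le0$.

For each $k$ and each $k$-critical state, fix one case that applies. For $n\in N$ choose a value $m_n$ favored at $k$ by $(t^\frown n,\gamma')$. The set $\{m_n:n\in N\}$ is infinite. Indeed, otherwise a single $m$ equals $m_n$ for $\U$-many $n$ in case (i), or for infinitely many $n$ in case (ii). In either case every condition $(t,\gamma,H,h)$ has an extension $(t^\frown n,\gamma',H,h)$ with $m_n=m$. Then $(t,\gamma)$ favors $m$ at $k$, contrary to $(t,\gamma)\notin W_k$.

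Put $\omega$ and all these sets $\{m_n:n\in N\}$ into $\HH$. For each state in $\bigcap_kW_k$, also put into $\HH$ the infinite set of values that it favors at some $k$.

Let $x$ have infinite intersection with all members of $\HH$, and suppose that $p=(s,\eps,H,h)$ forces $x\cap\dot y\sub m^*$ for some $m^*\in\omega$. Put $\delta=\eps/2$. Lengthening the stem at no cost, we may assume $1/(|s|+1)\le\delta$. Let $p_0=(s,\delta,H,h)\le p$. This condition shows that $(s,\delta)$ favors no element of $x\sem m^*$, at any $k$. By the choice of $\HH$, we can therefore fix $k$ with $(s,\delta)\notin W_k$.

We claim that if $(t,\gamma,H,h)\le p_0$, then $(t,\gamma)$ is not $k$-critical. Otherwise take $\gamma'$, $N$ and the $m_n$ as above, and choose $n\in N$ with $n\ge h(t)$ and $m_n\in x\sem m^*$. Since $c_p=c_{p_0}$,
\[ c_p(t^\frown n)+\gamma'\le c_p(t)+\gamma+\frac1{|t|+1}\le2\delta=\eps. \]
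So $(t^\frown n,\gamma',H,h)$ extends $p$, and hence forces $\dot y_k\ne m_n$. This contradicts the choice of $m_n$ and proves the claim.

We now construct $p_1=(s,\delta,H_1,h_1)\le p_0$, defining $H_1(t)\sub H(t)$ and $h_1(t)\ge h(t)$ by recursion on $|t|$. For $t\supseteq s$ put $\delta_t=\delta-c_{p_1}(t)$, and call $t$ \emph{live} if it is $p_1$-admissible and $\delta_t>0$. These notions depend only on the values of $H_1$ and $h_1$ at proper initial segments of $t$. We ensure that
\begin{equation}\label{live}
(t,\delta_t)\notin W_k\quad\text{for every live }t.
\end{equation}
This holds for $t=s$. At nodes that are not live, keep the values of $H$ and $h$. Suppose that $t$ is live and satisfies~\eqref{live}. Since $c_{p_0}(t)\le c_{p_1}(t)$, we have $(t,\delta_t,H,h)\le p_0$. By the claim, both (i) and (ii) fail for $(t,\delta_t)$. So we can choose $H_1(t)\sub H(t)$ in $\U$ disjoint from the set in (i), and $h_1(t)\ge h(t)$ above all elements of the set in (ii). Then \eqref{live} holds for every live $t^\frown n$, whether or not $n\in H_1(t)$.

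Finally, some extension of $p_1$ decides $\dot y_k$. Its stem is live, so \eqref{decide} contradicts~\eqref{live}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reaping}]
Let $\R_3=(2^\omega,[\omega]^\omega,\sqsubset)$, where $x\sqsubset_m y$ if $x$ is constant on $y\sem m$. Then $\dd(\R_3)=\rr$. Lemma~\ref{hitting}, applied to a set and to its complement, shows that $\LL_{\U}$ is good for $\R_3$.

Add $\lambda$ Cohen reals, and then iterate forcings $\LL_{\U_\alpha}$, $\alpha<\omega_1$, with finite support, where $\U_\alpha$ is any nonprincipal ultrafilter of the current model. By Lemma~\ref{preserve}, $\rr=\cc=\lambda$. The Cohen reals added at limit stages give $\non(\M)=\aleph_1$.

Let $g_\alpha$ be the generic function added at stage $\alpha$. Let $\rho_\alpha$ map the range of $g_\alpha$ increasingly onto the even numbers, and its complement increasingly onto the odd numbers. Any $A\sub\omega$ appears before some stage $\alpha$. By~\eqref{zeroone} and Lemma~\ref{injection}, $d(\sigma_{g_\alpha}[A])\in\{0,1\}$. If $d(A)=r\in(0,1)$, then, since the range of $g_\alpha$ has density $0$,
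\[ d(\rho_\alpha[A])=\frac{d(g_\alpha^{-1}[A])+r}2\in\Big\{\frac r2,\frac{1+r}2\Big\}\sub(0,1)\sem\{r\}. \]
So the $\sigma_{g_\alpha}$ and the $\rho_\alpha$ witness that the two density numbers are at most $\aleph_1$. They are uncountable by Theorem~\ref{known}(3).
\end{proof}

For $\ddd_{\{\osc\},\all}$, even $\cov(\N)$ fails to be a lower bound. This answers \cite[Question 37]{BBT} negatively. Mildenberger and Shelah~\cite{MS} used random extensions for a related problem, dual to ours, about Toeplitz matrices.

\begin{theorem}\label{random}
In the random model, $\ddd_{\{\osc\},\all}=\aleph_1<\cov(\N)=\aleph_2$.
\end{theorem}

\begin{proof}
We use the theorem of Koml\'os~\cite{Ko}: every bounded sequence in $L^1$ of a probability space has a subsequence whose Ces\`aro means converge almost everywhere.

Force with the measure algebra on $2^{\omega_2}$ over a model of GCH, and let $\dot A$ name a subset of $\omega$. Let $f_n$ be the indicator function of a set representing the Boolean value of $n\in\dot A$. Choose an increasing $\iota:\omega\to\omega$ such that $\frac1m\sum_{k<m}f_{\iota(k)}$ converges almost everywhere. The set of points of convergence represents the Boolean value of ``$\iota^{-1}[\dot A]$ has a density''. So $\sigma_\iota[\dot A]$ is forced to have a density, by Lemma~\ref{injection}. Thus the $\aleph_1$ permutations of the ground model witness $\ddd_{\{\osc\},\all}=\aleph_1$.
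\end{proof}

In this model $\ddd_{\{\osc\},\all}<\ddd_{(0,1)\cup\{\osc\},\all}$, by Theorem~\ref{known}(2). So $\ddd_{X,\all}$ can depend on whether $X\cap(0,1)$ is empty, although by Corollary~\ref{trichotomy} it depends on nothing else about that set.

\section{Questions and final remarks}

In the model of Theorem~\ref{main}, the relative density number is made large by increasing $\bb$. We do not know whether it can exceed both of its lower bounds at once.

\begin{question}
Is $\max\{\bb,\ddd_{(0,1),\all}\}<\ddd^{\rel}_{(0,1),\all}$ consistent?
\end{question}

The proof of Theorem~\ref{interior} makes $\omega_1$ successive choices and does not give a Tukey connection. It also uses that the ambient set stays fixed while sets are split.

\begin{question}
Does Theorem~\ref{interior} hold for the dual cardinals, or for the relative density numbers?
\end{question}

Finally, \cite[Question 42]{BBT} asks whether five cardinals of the form $\ddd_{X,Y}$ can be pairwise different. We do not settle this. By Corollary~\ref{trichotomy}, at most three of them can have $Y=\all$.

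\end{document}
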